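# Compact reduction and strong comparison for fully nonlinear path-dependent PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove comparison for merely semicontinuous viscosity sub- and supersolutions of fully nonlinear, degenerate, nonconvex path-dependent PDEs. The topology is the supremum norm, and test functions are tangent pointwise. One version requires no uniform continuity of the semisolutions or of the terminal data. A second allows arbitrary growth of the nonlinearity in the gradient and the Hessian. We also prove stability under half-relaxed limits, existence, and the equivalence of the Crandall–Lions and Ekren–Keller–Touzi–Zhang notions of solution. The main tool approximates a subsolution from below by one that lives on a compact set of paths.

## 1. Results

### 1.1 Setting

Let $\Lambda$ be the set of pairs $\theta=(t,\omega)$, where $t\in[0,T]$ and $\omega\in C([0,T];\mathbb R^d)$ is constant on $[t,T]$. It is complete for
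$$d_\infty(\theta,\theta')=|t-t'|+\|\omega-\omega'\|,$$
where $\|\cdot\|$ is the supremum norm. We write $\theta'=(t',\omega')$, $\theta_n=(t_n,\omega^n)$, and so on, and set $\langle\omega\rangle=1+\|\omega\|$. Matrices carry the operator norm. Everything below holds verbatim on the subspace $\{\omega_0=0\}$ used in [EKTZ].

Let $\hat\Lambda$ be the corresponding space of càdlàg paths. Following Dupire, $\partial_t\varphi(t,\omega)$ is the right derivative at $0$ of $h\mapsto\varphi(t+h,\omega)$. The gradient and Hessian at $0$ of $x\mapsto\varphi(t,\omega+x\mathbf 1_{[t,T]})$ are denoted $D\varphi$ and $D^2\varphi$. A functional is *smooth* if it and these three derivatives are continuous.

A *forward ball* at $\theta$ is a set $\{\theta':t'\ge t,\ d_\infty(\theta',\theta)<r\}$. A *test function* at $\theta$, with $t<T$, is a functional that is smooth on a forward ball at $\theta$ in $\hat\Lambda$. We study
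$$-\partial_tu-G(\theta,u,Du,D^2u)=0,\qquad t<T.\tag{1}$$

**Definition.** An upper semicontinuous (u.s.c.) function $u:\Lambda\to\mathbb R$ is a *subsolution* if
$$-\partial_t\varphi(\theta)-G\big(\theta,u(\theta),D\varphi(\theta),D^2\varphi(\theta)\big)\le0$$
whenever $\varphi$ is a test function at $\theta$ and $\theta$ maximizes $u-\varphi$ over a forward ball at $\theta$ in $\Lambda$. A function $v$ is a *supersolution* if $-v$ is a subsolution for $\check G(\theta,y,z,\gamma)=-G(\theta,-y,-z,-\gamma)$. A *solution* is both.

This is the local form of the Crandall–Lions definition used in [Z, TZ]; see (F1) below.

A *modulus* is a continuous nondecreasing function on $[0,\infty)$ that vanishes at $0$. Its growth is unrestricted. In Theorems 1–3 we assume:

**(G1)** $G$ is continuous and nondecreasing in $\gamma$. For some $L\ge0$, the map $y\mapsto G(\theta,y,z,\gamma)-Ly$ is nonincreasing.

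**(G2)** For each $R$ there is a modulus $\Gamma_R$ such that, for $|y|,|z|,|\gamma|\le R$ and all $\theta,p,Q$,
$$|G(\theta,y,z+p,\gamma+Q)-G(\theta,y,z,\gamma)|\le\Gamma_R\big(\langle\omega\rangle|p|+\langle\omega\rangle^2|Q|\big).$$

The structure condition of [CIL], imposed on a set $E\subset\Lambda$, reads:

**(S$_E$)** For each $R$ there is a modulus $\nu$ such that
$$G(t,\omega,y,p,\gamma_1)-G(t,\eta,y,p,\gamma_2)\le\nu\big(\beta\|\omega-\eta\|^2+\|\omega-\eta\|\big)$$
whenever $(t,\omega),(t,\eta)\in E$, $|y|\le R$, $\beta>0$, $p=\beta(\omega_t-\eta_t)$, and
$$-3\beta\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}\gamma_1&0\\0&-\gamma_2\end{pmatrix}\le3\beta\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.\tag{2}$$

We work in either of two settings.

* **(A)** $\Gamma_R$ is independent of $R$ and has at most linear growth, and (S$_K$) holds for every *compact* $K\subset\Lambda$. Here *admissible* means of polynomial growth in $\|\omega\|$.
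* **(B)** The $\Gamma_R$ are arbitrary, and (S$_\Lambda$) holds. Here *admissible* means bounded.

### 1.2 Theorems

**Theorem 1 (strong comparison).** Let $u$ be an admissible subsolution and $v$ an admissible supersolution. In setting (A), assume $u(T,\cdot)\le v(T,\cdot)$. In setting (B), assume $u(T,\cdot)\le g\le v(T,\cdot)$ for some uniformly continuous $g$. Then $u\le v$ on $\Lambda$.

**Theorem 2 (half-relaxed limits).** Let $G_n$ satisfy (G2) with the same moduli as $G$, and suppose $G_n(\xi_n)\to G(\xi)$ whenever $\xi_n\to\xi$. Let $u_n$ be a subsolution for $G_n$. If
$$u(\theta)=\limsup_{n\to\infty,\ \theta'\to\theta}u_n(\theta')$$
is finite everywhere, then $u$ is a subsolution for $G$.

**Theorem 3 (well-posedness).** Assume (A) or (B), and that $\sup_{|y|\le R}|G(\cdot,y,0,0)|$ is admissible for every $R$. Let $g$ be admissible and continuous, and uniformly continuous in setting (B). Then (1) has exactly one admissible solution with $u(T,\cdot)=g$.

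For the last theorem, let $\mathcal C\subset\mathbb R^d\times\mathbb S^d_+$ be nonempty, compact and convex, and put
$$H(p,Q)=\max_{(b,a)\in\mathcal C}\big\{b\cdot p+\tfrac12\operatorname{tr}(aQ)\big\}.$$
Let $\mathcal P$ be the set of laws of continuous Itô semimartingales $X$ with $X_0=0$ whose drift and covariance densities take values in $\mathcal C$. Set
$$\mathcal E=\sup_{\mathbb P\in\mathcal P}\mathbb E^{\mathbb P},\qquad \theta\oplus_hX=\big(t+h,\ \omega+X_{(\cdot-t)^+\wedge h}\big).$$

**Theorem 4 (equivalence of notions).** Assume only that $G$ is continuous and that
$$G(\theta,y,z+p,\gamma+Q)-G(\theta,y,z,\gamma)\le H(p,Q).\tag{3}$$
A bounded u.s.c. function $u$ is a subsolution if and only if, for all $\theta$ with $t<T$ and all $(z,\gamma)$,
$$\liminf_{h\downarrow0}\frac1h\,\mathcal E\Big[u(\theta\oplus_hX)-u(\theta)-z\cdot X_h-\tfrac12\gamma X_h\cdot X_h\Big]\ge-G(\theta,u(\theta),z,\gamma).\tag{4}$$
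Consequently, pointwise tangency and the tangency in mean under $\mathcal E$ of [EKTZ, ETZ1] define the same bounded u.s.c. subsolutions. The symmetric statement holds for supersolutions.

### 1.3 Previous results

Ekren, Keller, Touzi and Zhang [EKTZ, Theorem 4.6] treat $G=\frac12\operatorname{tr}\gamma+f(\theta,y,z)$. Their $f$ is bounded, uniformly continuous in $\omega$, Lipschitz in $(y,z)$, and extendable to càdlàg paths. They compare bounded continuous semisolutions, defined by tangency in mean, whose terminal values are separated by a uniformly continuous function.

For **tangency in mean**, the best later results I know are these.

* Ren, Touzi and Zhang [RTZ2] treat general semilinear equations. Ren [R] allows semicontinuous semisolutions in the semilinear case.
* Ekren, Touzi and Zhang [ETZ2] treat fully nonlinear equations under nondegeneracy and uniform continuity conditions.
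* Ren, Touzi and Zhang [RTZ1] allow degenerate Lipschitz $G$. They need $G,u,v$ to be uniformly continuous for an $L^p$-type distance, and they note that their method does not reach $d_\infty$.
* Ren and Rosestolato [RR] prove half-relaxed stability, Perron existence and semicontinuous comparison for a modified notion. Their comparison again uses an $L^p$-type distance.
* Keller [K] treats Bellman equations with bounded, supremum-norm Lipschitz coefficients, and allows semicontinuity in time.

For **pointwise tangency** there are fewer test functions, so comparison is harder. Peng [P] studied a different notion on càdlàg paths. Cosso and Russo [CR] treated the heat equation. Cosso, Gozzi, Rosestolato and Russo [CGRR] and Zhou [Z] treated Bellman equations.

The closest result is that of Tang and Zhou [TZ]. They allow nonconvex $G$, assuming (G2) with one linear modulus and (S$_E$) on all *bounded* sets. The method of [Z, TZ] uses a priori moduli of continuity of the semisolutions. In particular, the Perron construction of [TZ] is confined to functions with a prescribed modulus in time. Criens [C] points out the lack of suitable stability results, and of comparison for discontinuous solutions, in this framework.

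For first-order equations, Gomoyunov and Plaksin [GP] obtain comparison without uniform continuity; see also [Go].

### 1.4 What is new

To my knowledge, the following are new for second-order equations.

1. Theorem 1(A) gives comparison for fully nonlinear, nonconvex, degenerate equations when the semisolutions are only $d_\infty$-semicontinuous. The structure condition is needed only on compact sets, and the terminal values need only be ordered. It contains [EKTZ, Theorem 4.6] and covers every nonlinearity allowed in [TZ].
2. Theorem 1(B) removes the Lipschitz condition in $(z,\gamma)$ altogether.
3. Theorems 2 and 3 provide half-relaxed limits and existence for the pointwise notion, with no a priori modulus and no assumed barriers.
4. Theorem 4 identifies the two competing notions of solution, without any structure condition. Under the standing assumptions of [EKTZ], the alternative definitions in its Remarks 3.5(ii) and 3.8(ii) are therefore equivalent to its main definition.

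For example, setting (A) covers the Isaacs operators
$$G=\inf_i\sup_j\big\{\tfrac12\operatorname{tr}(\sigma\sigma^\top\gamma)+b\cdot z+f\big\}$$
with compact control sets and coefficients continuous in $(\theta,i,j)$. It suffices that $\sigma$ and $b$ have linear growth and are Lipschitz in $\omega$ on each compact subset of $\Lambda$, uniformly in the controls. The costs $f$ and $g$ can be arbitrary continuous functions of polynomial growth.

Setting (B) covers $G=G_0(z,\gamma)+f(\theta)$ with $f$ bounded and uniformly continuous, for *every* continuous $G_0$ that is nondecreasing in $\gamma$.

I do not treat nonlinearities that are discontinuous in time, or the variant of the definition in which test functions must also dominate at earlier times.

**Method.** The penalty of Section 3, built from exponential moving averages of the path, restores compactness. The penalty of Section 4 then reduces comparison to the finite-dimensional theorem on sums. The smooth gauge and the forward variational principle are adapted from Zhou [Z]. Maximizing out the infinite-dimensional variables goes back to Lions [L].

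## 2. Preliminaries

Fix a smooth $\upsilon:[0,1]\to[\frac14,1]$ with $\upsilon(s)=s$ for $s\ge\frac12$. Put
$$\Upsilon(\omega)=\|\omega\|^4\,\upsilon\big(|\omega_T|^4/\|\omega\|^4\big),\qquad\Upsilon(0)=0.$$
Recall that $\omega_T=\omega_t$ on $\hat\Lambda$. If $|\omega_t|<\|\omega\|$, small vertical perturbations do not change $\|\omega\|$. Near a point with $|\omega_t|=\|\omega\|>0$ we have $\Upsilon=|\omega_t|^4$. Finally, $\Upsilon(x\mathbf 1_{[t,T]})=|x|^4$. Hence $\Upsilon$ is smooth, and
$$\tfrac14\|\omega\|^4\le\Upsilon\le\|\omega\|^4,\quad\partial_t\Upsilon=0,\quad|D\Upsilon|\le C\|\omega\|^3,\quad|D^2\Upsilon|\le C\|\omega\|^2.\tag{5}$$
The gauge
$$\varrho_\theta(\theta')=(t'-t)^2+\Upsilon(\omega'-\omega)$$
is smooth on $\{t'\ge t\}$, and its derivatives vanish at $\theta$.

We use the functional Itô formula of Dupire and Cont–Fournié [EKTZ, Theorem 2.4]. For smooth $\varphi$ with bounded derivatives, along a continuous semimartingale $X$,
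$$d\varphi=\partial_t\varphi\,dt+D\varphi\cdot dX+\tfrac12\operatorname{tr}(D^2\varphi\,d\langle X\rangle).$$

We also use three elementary facts.

**(F1)** If $u$ has polynomial growth, test functions may be taken smooth on all of $\{t'\ge t\}$, of polynomial growth together with their derivatives, and such that the maximum is global on $\{t'\ge t\}$. To see this, normalize $\varphi(\theta)=u(\theta)$ and replace $\varphi$ by
$$\chi(\varrho_\theta)\varphi+\big(1-\chi(\varrho_\theta)\big)\,C(1+\Upsilon)^q,$$
where $\chi$ is a cutoff of small support equal to $1$ near $0$. For bounded $u$ take $q=0$; the new function and its derivatives are then bounded.

**(F2)** The maximum of two subsolutions is a subsolution. A smooth $\psi$ satisfying the subsolution inequality pointwise is a subsolution. Indeed, suppose $\psi-\varphi$ has a forward local maximum at $\theta$. Itô's formula, with arbitrary constant drift and covariance, gives $D\psi=D\varphi$, $D^2\psi\le D^2\varphi$ and $\partial_t\psi\le\partial_t\varphi$ at $\theta$.

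**(F3)** With $\kappa=L+1$, the substitution $u\mapsto e^{\kappa t}u$ replaces $G$ by
$$-\kappa y+e^{\kappa t}G(\theta,e^{-\kappa t}y,e^{-\kappa t}z,e^{-\kappa t}\gamma).$$
This preserves the hypotheses of Theorems 1 and 3. In their proofs we may thus assume
$$G(\theta,y,z,\gamma)-G(\theta,y',z,\gamma)\le-(y-y')\qquad\text{for }y\ge y'.\tag{6}$$

The next lemma is a forward version of the Borwein–Preiss principle, as in [Z].

**Lemma 2.1.** Let $E\subset\Lambda$ be closed and bounded, and let $F:E\to\mathbb R$ be u.s.c. and bounded above. Let $\theta_0\in E$ and $\delta>0$. There are $\hat\theta\in E$ and a functional $\pi$, smooth on $\{t\ge\hat t\}$, such that:

* $\hat t\ge t_0$ and $F(\hat\theta)\ge F(\theta_0)$;
* $\hat\theta$ maximizes $F-\pi$ on $E\cap\{t\ge\hat t\}$;
* the three derivatives of $\pi$ at $\hat\theta$ have norm at most $\delta$.

*Proof.* Let $\epsilon_i=\kappa2^{-i}$ with $\kappa>0$, and $E_{-1}=E$. Given $\theta_0,\dots,\theta_i$, put
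$$F_i=F-\sum_{j\le i}\epsilon_j\varrho_{\theta_j},\qquad c_i=F_i(\theta_i),\qquad E_i=\{\theta\in E_{i-1}:t\ge t_i,\ F_i(\theta)\ge c_i\}.$$
Choose $\theta_{i+1}\in E_i$ with $F_i(\theta_{i+1})\ge\sup_{E_i}F_i-2^{-i}\epsilon_{i+1}$. Then $c_i$ is nondecreasing, and $\varrho_{\theta_{i+1}}\le2^{-i}$ on $E_{i+1}$. The nonempty closed sets $E_i$ therefore decrease to a single point $\hat\theta$.

Set $\pi=\sum_j\epsilon_j\varrho_{\theta_j}$. Then $(F-\pi)(\hat\theta)\ge\sup_ic_i\ge F(\theta_0)$. Any other $\theta\in E$ with $t\ge\hat t$ lies in some $E_{i-1}\setminus E_i$, and then $(F-\pi)(\theta)\le F_i(\theta)<c_i$. By (5), the series and its derivatives converge uniformly on bounded sets. The derivatives are $O(\kappa)$ on $E$, so it suffices to take $\kappa$ small. ∎

## 3. Compact reduction

Call $u$ a *relaxed subsolution* if it is a finite upper limit of the kind in Theorem 2. Every subsolution is one: take constant sequences.

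Write $\theta'\succeq\theta$ if $t'\ge t$ and $\omega'=\omega$ on $[0,t]$. A function has a *cone maximum* at $\theta$ if, for some $r>0$, $\theta$ maximizes it over $\{\theta'\succeq\theta:d_\infty(\theta',\theta)<r\}$.

The first lemma replaces any assumed regularity in time.

**Lemma 3.1.** Let $u$ be a relaxed subsolution and let $\theta\in\Lambda$ with $t<T$. There are $n_j\to\infty$ and $\theta_j\to\theta$ with $t_j>t$ and $u_{n_j}(\theta_j)\to u(\theta)$.

*Proof.* Along a subsequence, choose $\theta_n\to\theta$ with $u_n(\theta_n)\to u(\theta)$. Take $r>0$ small. Then, for large $n$, on the ball $d_\infty(\cdot,\theta)\le2r$ we have
$$u_n\le u(\theta)+1,\qquad G_n(\cdot,y,0,0)\le C\quad\text{for }|y-u(\theta)|\le1.$$
Put $s_n=\max(t,t_n)+1/n$. For a constant $B>0$, consider
$$F_n(\theta')=u_n(\theta')-8r^{-4}\Upsilon(\omega'-\omega^n)+B(t'-t_n)$$
on $\{t_n\le t'\le s_n,\ \|\omega'-\omega^n\|\le r\}$. Apply Lemma 2.1, starting at $\theta_n$ with $\delta=1$. We obtain $\tilde\theta_n$ with $F_n(\tilde\theta_n)\ge u_n(\theta_n)$. Hence $u_n(\tilde\theta_n)\ge u(\theta)-o(1)$, and by (5), $\|\tilde\omega^n-\omega^n\|<r$ for large $n$.

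If $\tilde t_n<s_n$, the subsolution inequality at $\tilde\theta_n$ and (G2) give $B-1\le C'$, with $C'$ independent of $B$ and $n$. Taking $B>C'+1$ forces $\tilde t_n=s_n>t$ for large $n$. Since $d_\infty(\tilde\theta_n,\theta)\le r+o(1)$, a diagonal argument as $r\downarrow0$ finishes the proof. ∎

**Proposition 3.2.** Let $\theta_0\in\Lambda$ and $\varepsilon,R>0$. There is a lower semicontinuous $\Phi:\Lambda\to[0,\infty]$, infinite outside a compact set, with $\Phi(\theta_0)\le\varepsilon$ and the following property.

Let $u$ be a relaxed subsolution and $\varphi$ a test function at $\theta$. Suppose $u-\Phi-\varphi$ has a cone maximum at $\theta$, and
$$\Phi(\theta),\ \|\omega\|,\ |u(\theta)|,\ |D\varphi(\theta)|,\ |D^2\varphi(\theta)|<R.$$
Then
$$-\partial_t\varphi(\theta)-G\big(\theta,u(\theta),D\varphi(\theta),D^2\varphi(\theta)\big)\le\varepsilon.\tag{7}$$
If $\Gamma_R$ is independent of $R$, the bounds on $D\varphi$ and $D^2\varphi$ are not needed.

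*Proof.* **Step 1: construction.** Let $x_0$ be the initial value of $\omega^0$, and let $r_k=2^{-k}$ for $k\ge1$. For rates $\lambda_k>0$ to be chosen, define
$$A_k(s,\omega)=e^{-\lambda_ks}x_0+\lambda_k\int_0^se^{-\lambda_k(s-r)}\omega_r\,dr,$$
$$Y_k(s,\omega)=\omega_s-A_k(s,\omega),\qquad\Phi_k=Rr_k^{-4}|Y_k|^4.$$
These functionals are smooth, with $\partial_tY_k=-\lambda_kY_k$ and $DY_k=I$. Thus $-\partial_t\Phi_k=4\lambda_k\Phi_k$. Where $|Y_k|\le r_k$,
$$b_k:=|D\Phi_k|+|D^2\Phi_k|\le16Rr_k^{-4}|Y_k|^2.$$
The constant here does not involve $\lambda_k$.

Put $\Gamma(s)=\Gamma_R((1+R)^2s)$. Since $\Gamma$ is continuous and $\Gamma(0)=0$, every sufficiently large $\lambda_k$ satisfies
$$\Gamma\big(2^k\cdot16Rr_k^{-4}s^2\big)\le2^{-k}\varepsilon+4\lambda_kRr_k^{-4}s^4\qquad(0\le s\le r_k).$$
Also, $Y_k(\cdot,\omega^0)\to0$ uniformly as $\lambda_k\to\infty$, by uniform continuity of $\omega^0$. So we may further require
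$$\max_s|Y_k(s,\omega^0)|\le r_k,\qquad\Phi_k(\theta_0)\le2^{-k}\varepsilon.$$
Write $\Phi^N=\sum_{k\le N}\Phi_k$. Since $\sum_{k\le N}b_k\le\max_{k\le N}2^kb_k$, we obtain
$$\Gamma\big(|D\Phi^N|+|D^2\Phi^N|\big)\le\varepsilon-\partial_t\Phi^N\quad\text{wherever }|Y_k|\le r_k\text{ for all }k\le N.\tag{8}$$

The function $Y_k^*(\theta)=\max_{s\le t}|Y_k(s,\omega)|$ is continuous on $\Lambda$. Let
$$K=\{\theta:Y_k^*(\theta)\le r_k\text{ for all }k\}.$$
Set $\Phi=\sum_k\Phi_k$ on $K$, and $\Phi=\infty$ elsewhere.

If $Y_k^*(\theta)\le2r_k$, then $\omega$ is within $2r_k$ of the path $A_k(\cdot\wedge t,\omega)$. That path starts at $x_0$ and is $2\lambda_kr_k$-Lipschitz. By Arzelà–Ascoli and total boundedness,
$$\limsup_NY_k^*(\theta_N)\le r_k\ \text{ for all }k\quad\Longrightarrow\quad(\theta_N)\text{ is relatively compact}.\tag{9}$$
In particular $K$ is compact. Clearly $\Phi$ is lower semicontinuous and $\Phi(\theta_0)\le\varepsilon$.

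**Step 2: approximate maximum points.** Let $u,\varphi,\theta$ be as in the statement. Add $\varrho_\theta$ to $\varphi$; this does not change (7). Choose a small closed forward ball $E$ at $\theta$ such that:

* $\theta$ is the unique maximizer of $u-\Phi-\varphi$ on $E\cap\{\theta'\succeq\theta\}$;
* $u_n-\varphi\le C$ on $E$ for large $n$.

Let $\mu=(u-\Phi-\varphi)(\theta)$, and define the continuous penalty
$$P_N(\theta')=N\max_{s\le t}|\omega'_s-\omega_s|+N\sum_{k\le N}\big(Y_k^*(\theta')-r_k\big)^+.$$
It vanishes at $\theta$. By Lemma 3.1 there are $n_N\ge N$ and a point of $E$, with time strictly greater than $t$, at which
$$F_N:=u_{n_N}-\varphi-\Phi^N-P_N\ge\mu-1/N.$$
For large $N$, apply Lemma 2.1 to $F_N$ from this point, with $\delta=1/N$. We get $\theta_N$ and $\pi_N$ with $t_N>t$ and $F_N(\theta_N)\ge\mu-1/N$.

The numbers $P_N(\theta_N)$ are bounded. By (9), the sequence $(\theta_N)$ is relatively compact. Each cluster point $\bar\theta$ lies in $K\cap E$ and satisfies $\bar\theta\succeq\theta$. For fixed $j$ we have $\Phi^N\ge\Phi^j$ when $N\ge j$, so
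$$(u-\varphi-\Phi^j)(\bar\theta)\ge\mu.$$
Letting $j\to\infty$ shows that $\bar\theta=\theta$. Thus $\theta_N\to\theta$.

Now $\limsup u_{n_N}(\theta_N)\le u(\theta)$ and $\liminf\Phi^N(\theta_N)\ge\Phi(\theta)$. Together with $F_N(\theta_N)\ge\mu-1/N$, this gives
$$u_{n_N}(\theta_N)\to u(\theta),\qquad\Phi^N(\theta_N)\to\Phi(\theta)<R.$$

**Step 3: the nonsmooth penalty has zero derivatives.** Fix a large $N$. Since $\Phi^N(\theta_N)<R$, we have $|Y_k(\theta_N)|<r_k$ for all $k\le N$. By continuity, there is $s\in(t,t_N)$ such that, for every $\theta'\in\Lambda$ in a small forward ball at $\theta_N$,
$$|Y_k(s',\omega')|<r_k\qquad(s\le s'\le t',\ k\le N).$$
On that ball, $P_N(\theta')=P_N(s,\omega'_{\cdot\wedge s})$. The right side, with suprema in place of maxima, is continuous on càdlàg paths. It depends only on $\omega'|_{[0,s]}$, and $s<t_N$. It is therefore a test function at $\theta_N$ whose derivatives all vanish.

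Put $\varphi_N=\varphi+\pi_N$. The subsolution property of $u_{n_N}$, followed by (G2) and (8), gives at $\theta_N$
$$\begin{aligned}-\partial_t\varphi_N-\partial_t\Phi^N&\le G_{n_N}\big(\theta_N,u_{n_N},D\varphi_N+D\Phi^N,D^2\varphi_N+D^2\Phi^N\big)\\&\le G_{n_N}\big(\theta_N,u_{n_N},D\varphi_N,D^2\varphi_N\big)+\varepsilon-\partial_t\Phi^N.\end{aligned}$$
The bounds on $D\varphi$ and $D^2\varphi$ are used only in this application of (G2). Cancel $\partial_t\Phi^N$ and let $N\to\infty$ to obtain (7). ∎

**Proof of Theorem 2.** The function $u$ is u.s.c. Suppose $\theta$ maximizes $u-\varphi$ on a small closed forward ball $E$. Fix
$$R>1+\|\omega\|+|u(\theta)|+|D\varphi(\theta)|+|D^2\varphi(\theta)|.$$
For $\varepsilon\in(0,1)$, take $\Phi$ from Proposition 3.2 with $\theta_0=\theta$. By compactness, $u-\Phi-\varphi-\varrho_\theta$ attains its maximum over $E$ at some $\theta_\varepsilon$. Comparing with the value at $\theta$ gives
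$$\big[(u-\varphi)(\theta)-(u-\varphi)(\theta_\varepsilon)\big]+\Phi(\theta_\varepsilon)+\varrho_\theta(\theta_\varepsilon)\le\varepsilon.$$
All three terms are nonnegative, so $\theta_\varepsilon\to\theta$ and $u(\theta_\varepsilon)\to u(\theta)$. For small $\varepsilon$, apply (7) at $\theta_\varepsilon$ with the test function $\varphi+\varrho_\theta$. Then let $\varepsilon\downarrow0$. ∎

For a smooth $W$, write $[W]=\langle\omega\rangle|DW|+\langle\omega\rangle^2|D^2W|$.

**Corollary 3.3 (compact minorants).** Assume (6). Let $u$ be an admissible subsolution, $\theta_0\in\Lambda$ and $\varepsilon>0$. Let $S=\infty$ in setting (A), and $S\in(0,\infty)$ in setting (B). There is $C_0\ge0$ such that, for every $M>0$, there is an u.s.c. $U:\Lambda\to[-\infty,C_0]$ with these properties.

1. $U\le u$, $U(\theta_0)\ge u(\theta_0)-\varepsilon$, and $U=-\infty$ outside a compact set.
2. Suppose $U(\theta)>-M$ and $U-\varphi$ has a cone maximum at $\theta$, where $\varphi$ is a test function with $|D\varphi(\theta)|,|D^2\varphi(\theta)|\le S$. Then $-\partial_t\varphi-G(\theta,U,D\varphi,D^2\varphi)\le\varepsilon$ at $\theta$.

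*Proof.* We first find a smooth $W\ge0$ such that $W(\theta_0)\le\varepsilon/2$, $u-W\to-\infty$ as $\|\omega\|\to\infty$, and
$$\partial_tW+\Gamma([W])\le\varepsilon/2.\tag{10}$$
Here $\Gamma$ is the common modulus in (A), and $\Gamma=\Gamma_{S+\sup|u|}$ in (B).

In (A), $\Gamma(s)\le\varepsilon/2+L's$ for some $L'$. Take $W=\kappa e^{\mu(T-t)}(1+\Upsilon)^q$ with $q$ large. By (5), $[W]\le C_qW$. Choose $\mu=L'C_q$, and then $\kappa$ small. In (B), take $W=\kappa\log(1+\Upsilon)$. Then $[W]\le C\kappa$, so a small $\kappa$ works.

Put $C_0=\sup(u-W)^+$. On $\{u-W\ge-M\}$, the quantities $\|\omega\|,|u|,|DW|,|D^2W|$ are bounded by some $R_1$. Take $\Phi$ from Proposition 3.2 with $\varepsilon/2$ in place of $\varepsilon$ and with $R=R_1+C_0+M+1$, increased by $S$ in setting (B).

Set $U=u-W-\Phi$. Property 1 is clear. For property 2, apply (7) to $\varphi+W$. Remove $W$ by (G2) and (10), and use $G(\theta,u,\cdot)\le G(\theta,U,\cdot)$. ∎

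## 4. Comparison

We use the theorem on sums [CIL, Theorem 3.2] in the following form. Let $w_1$ and $-w_2$ be real-valued u.s.c. functions on a Euclidean space. Suppose that
$$w_1(\xi_1)-w_2(\xi_2)-\tfrac\beta2|\xi_1-\xi_2|^2$$
has a local maximum at $(\xi_1,\xi_2)$. Then there are matrices $\gamma_1,\gamma_2$ satisfying (2) such that
$$(\beta(\xi_1-\xi_2),\gamma_1)\in\bar J^{2,+}w_1(\xi_1),\qquad(\beta(\xi_1-\xi_2),\gamma_2)\in\bar J^{2,-}w_2(\xi_2).$$

For $\alpha\ge1$ and a path $\xi$, define
$$\Psi_\alpha(\xi)=\min\Big\{\alpha\Big(m+\frac{4|\xi_T|^2}{m}\Big):\ m\ge\max(\|\xi\|,\alpha^{-2})\Big\}.$$
The minimum is attained at
$$m_\alpha(\xi)=\max\{\|\xi\|,\,2|\xi_T|,\,\alpha^{-2}\}.$$
Hence $\Psi_\alpha$ is continuous and $\alpha m_\alpha\le\Psi_\alpha\le2\alpha m_\alpha$. Because $|\xi_T|\le m_\alpha/2$, the optimal $m$ remains feasible for all small continuations of $\xi$.

Assume (6). Let $U$ and $-V$ be compact minorants of $u$ and $-v$, for $G$ and $\check G$ respectively. We take them with the same $\varepsilon$ and $S$, a common upper bound $C_0$, and the same $M>C_0$.

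**Lemma 4.1.** Let $S\ge25\alpha^3$. Suppose that
$$U(t,\omega^1)-V(t,\omega^2)-\Psi_\alpha(\omega^1-\omega^2)\tag{11}$$
attains a positive maximum at $\hat\theta_i=(\hat t,\hat\omega^i)$, $i=1,2$, with $\hat t<T$. Put
$$m=m_\alpha(\hat\omega^1-\hat\omega^2),\quad\beta=8\alpha/m,\quad\hat x_i=\hat\omega^i_{\hat t},\quad p=\beta(\hat x_1-\hat x_2).$$
Then there are $\gamma_1,\gamma_2$ satisfying (2) such that
$$U(\hat\theta_1)-V(\hat\theta_2)\le2\varepsilon+G\big(\hat\theta_1,V(\hat\theta_2),p,\gamma_1\big)-G\big(\hat\theta_2,V(\hat\theta_2),p,\gamma_2\big).\tag{12}$$

*Proof.* **Step 1: finite-dimensional marginals.** Consider the closed sets
$$E_i=\{\theta\succeq\hat\theta_i:\|\omega-\hat\omega^i\|\le m/4\}.$$
For $(t,x)\in\mathbb R\times\mathbb R^d$ define
$$\bar U(t,x)=(-M)\vee\sup\{U(t,\omega):(t,\omega)\in E_1,\ \omega_t=x\},$$
$$\bar V(t,x)=M\wedge\inf\{V(t,\omega):(t,\omega)\in E_2,\ \omega_t=x\},$$
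with $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$. By compactness, $\bar U$ and $-\bar V$ are bounded and u.s.c. The extrema are attained wherever $\bar U>-M$, respectively $\bar V<M$.

The only point of $E_i$ with time $\hat t$ is $\hat\theta_i$. Moreover $-C_0\le V(\hat\theta_2)<U(\hat\theta_1)\le C_0$. Hence $\bar U(\hat t,\hat x_1)=U(\hat\theta_1)$ and $\bar V(\hat t,\hat x_2)=V(\hat\theta_2)$.

If $(t,\omega^i)\in E_i$, then $\|\omega^1-\omega^2\|\le m$. This is clear on $[0,\hat t]$, and afterwards the difference is at most $m/2+m/4+m/4$. Therefore
$$\Psi_\alpha(\omega^1-\omega^2)\le\alpha m+\tfrac\beta2|\omega^1_t-\omega^2_t|^2,$$
with equality at $(\hat\theta_1,\hat\theta_2)$. Where either truncation is active, $\bar U-\bar V\le C_0-M<0$. It follows that
$$(\hat t,\hat x_1,\hat x_2)\ \text{ maximizes }\ \bar U(t,x_1)-\bar V(t,x_2)-\tfrac\beta2|x_1-x_2|^2.\tag{13}$$

**Step 2: their jets.** Suppose $t<T$, $|x-\hat x_1|<m/4$ and $\bar U(t,x)>-M$. Let $\theta\in E_1$ attain $\bar U(t,x)$. Take a second-order superjet of $\bar U$ at $(t,x)$, with time derivative $a$, spatial gradient $z$ and spatial Hessian block $\gamma$, where $|z|,|\gamma|<S$.

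Every $\theta'\succeq\theta$ close to $\theta$ lies in $E_1$, so $U(\theta')\le\bar U(t',\omega'_{t'})$. Hence, for each $\kappa>0$, the function $U-\varphi$ has a cone maximum at $\theta$, where
$$\varphi(\theta')=(a+\kappa)(t'-t)+z\cdot(\omega'_{t'}-x)+\tfrac12(\gamma+\kappa I)(\omega'_{t'}-x)\cdot(\omega'_{t'}-x).$$
Corollary 3.3, with $\kappa\downarrow0$, gives
$$-a-G(\theta,\bar U(t,x),z,\gamma)\le\varepsilon.\tag{14}$$
Subjets of $\bar V$ satisfy the symmetric inequality, with $\ge-\varepsilon$.

**Step 3: the theorem on sums.** Let $\ell_i(t,x)=|t-\hat t|^2+|x-\hat x_i|^4$. Maximize
$$(\bar U-\ell_1)(t_1,x_1)-(\bar V+\ell_2)(t_2,x_2)-\tfrac\beta2\big(|x_1-x_2|^2+n^2|t_1-t_2|^2\big).$$
By (13) and semicontinuity, as $n\to\infty$ the maximizers converge to $(\hat t,\hat x_1,\hat t,\hat x_2)$. The corresponding values of $\bar U$ and $\bar V$ converge to $U(\hat\theta_1)$ and $V(\hat\theta_2)$.

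Apply the theorem on sums in the variables $\xi_i=(nt_i,x_i)$, and approximate the limiting jets by actual jets. We obtain superjets of $\bar U$ and subjets of $\bar V$ at points tending to $(\hat t,\hat x_1)$ and $(\hat t,\hat x_2)$, with convergent function values. Their time derivatives, spatial gradients and spatial Hessian blocks have the form
$$\big(a_n+o(1),\ p+o(1),\ \gamma_i^n+o(1)\big),\qquad i=1,2.$$
The number $a_n$ is the same for both, and $(\gamma^n_1,\gamma^n_2)$ satisfies (2).

Since $|p|\le4\alpha$ and $|\gamma_i^n|\le3\beta\le24\alpha^3$, Step 2 applies for large $n$. The points of $E_i$ that it provides lie in a compact set, and their times tend to $\hat t$. So they converge to $\hat\theta_i$.

Subtract the two inequalities, which cancels $a_n$, and pass to a subsequence with $\gamma_i^n\to\gamma_i$. This yields
$$G(\hat\theta_2,V(\hat\theta_2),p,\gamma_2)-G(\hat\theta_1,U(\hat\theta_1),p,\gamma_1)\le2\varepsilon.$$
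Now (6) gives (12). ∎

When the structure condition applies, (12) and $\|\hat\omega^1-\hat\omega^2\|\le m$ give
$$U(\hat\theta_1)-V(\hat\theta_2)\le2\varepsilon+\nu(9\alpha m).\tag{15}$$
Note also that (11) always attains its maximum, by compactness.

**Proof of Theorem 1 in setting (A).** Suppose $(u-v)(\theta_0)=5\varepsilon>0$. Construct $U$ and $V$ at $\theta_0$, with $S=\infty$. They do not depend on $\alpha$, and
$$\Delta:=\max(U-V)\ge3\varepsilon.$$
Since $\Psi_\alpha(0)=1/\alpha$, a maximizer of (11) satisfies
$$U(\hat\theta_1)-V(\hat\theta_2)-\alpha m\ge\Delta-1/\alpha.$$
Thus $m\to0$ as $\alpha\to\infty$. Along a subsequence, $\hat\theta_1$ and $\hat\theta_2$ converge to a common point $\bar\theta$. By semicontinuity,
$$\limsup\big(U(\hat\theta_1)-V(\hat\theta_2)\big)\le(U-V)(\bar\theta)\le\Delta.$$
Hence $\alpha m\to0$ and $(u-v)(\bar\theta)\ge(U-V)(\bar\theta)=\Delta>0$. The terminal inequality forces $\bar t<T$.

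So Lemma 4.1 applies for large $\alpha$. The points $\hat\theta_i$ lie in a fixed compact set, and $|V(\hat\theta_2)|\le C_0$. Thus (15) holds with a fixed $\nu$. In the limit $\Delta\le2\varepsilon$, a contradiction. ∎

**Proof of Theorem 1 in setting (B).** If $u>v$ somewhere, then
$$\Delta:=\lim_{r\downarrow0}\ \sup\{u(t,\omega^1)-v(t,\omega^2):\|\omega^1-\omega^2\|\le r\}\in(0,\infty).$$
For each $\alpha$, choose a pair with $\|\omega^1-\omega^2\|\le\alpha^{-2}/2$ and $u(t,\omega^1)-v(t,\omega^2)\ge\Delta-1/\alpha$. Construct $U$ and $V$ at these two points, with $\varepsilon=1/\alpha$ and $S=25\alpha^3$.

The maximum of (11) is then at least $\Delta-5/\alpha$. So at a maximizer
$$u(\hat\theta_1)-v(\hat\theta_2)\ge U(\hat\theta_1)-V(\hat\theta_2)\ge\Delta-5/\alpha+\alpha m.$$
Boundedness of $u$ and $v$ gives $m\to0$. The definition of $\Delta$ then gives $\alpha m\to0$. If $\hat t=T$, the left side is at most $g(\hat\omega^1)-g(\hat\omega^2)=o(1)$. Hence $\hat t<T$ for large $\alpha$.

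Finally, $\inf v\le V(\hat\theta_2)\le\sup u$. By (S$_\Lambda$), inequality (15) holds with a fixed $\nu$. In the limit $\Delta\le0$, a contradiction. ∎

## 5. Existence

Assume the hypotheses of Theorem 3, and (6). We use Ishii's version of Perron's method [CIL, Section 4]. An extra step is needed because our tests are one-sided in time.

**Lemma 5.1 (barriers).** Let $\tau\in(0,T]$, and let $k$ be an admissible function of the paths stopped at $\tau$. Suppose $k\ge y+3\epsilon$ on $\{\|\omega-\omega^0\|\le2r\}$, where $\epsilon,r>0$. Then there is a continuous admissible subsolution $\psi$ on $\{t\le\tau\}$ with $\psi(\tau,\cdot)\le k$ and $\psi(\tau,\omega^0)>y$.

*Proof.* In (A), let $\chi(s)=As^q$ with $q$ a large integer. In (B), let $\chi=A\chi_0$, where $\chi_0$ is smooth and nondecreasing, $\chi_0(0)=0$, and $\chi_0=1$ on $[r^4/4,\infty)$. For large $A$,
$$y+3\epsilon-\chi(\Upsilon(\omega-\zeta))\le k(\omega)$$
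for all paths $\omega,\zeta$ stopped at $\tau$ with $\|\zeta-\omega^0\|\le r$. Choose such a $\zeta$ that is $C^1$ on $[0,\tau]$ and satisfies $\chi(\Upsilon(\omega^0-\zeta))<\epsilon$. Put
$$Z(t,\omega)=\epsilon+\chi\big(\Upsilon(\omega-\zeta_{\cdot\wedge t})\big).$$
The case distinction used for (5) shows that $Z$ is smooth for $t<\tau$, with $\partial_tZ=-DZ\cdot\dot\zeta_t$.

In (A), we have $Z\ge c\langle\omega\rangle^{4q}$ and $|\partial_tZ|+[Z]\le CZ$. Take $\psi=y+3\epsilon-e^{\mu(\tau-t)}Z$. Then (6), (G2) and the growth of $G(\cdot,y+3\epsilon,0,0)$ give
$$\partial_t\psi+G(\theta,\psi,D\psi,D^2\psi)\ge(\mu-C')e^{\mu(\tau-t)}Z,$$
with $C'$ independent of $\mu\ge0$.

In (B), the functions $Z$, $\partial_tZ$ and $[Z]$ are bounded. Take $\psi=y+3\epsilon-Z-\mu(\tau-t)$. The same expression is then at least $\mu-C'$.

In both cases take $\mu\ge C'$ and use (F2). ∎

**Proof of Theorem 3.** Uniqueness follows from Theorem 1. Let $\mathcal S$ be the set of admissible subsolutions $w$ with $w(T,\cdot)\le g$, and let $u=\sup\mathcal S$. Write $u^*$ and $u_*$ for its semicontinuous envelopes.

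Lemma 5.1 at $\tau=T$, applied to $(G,g)$ and $(\check G,-g)$, gives continuous lower and upper barriers. The lower barriers belong to $\mathcal S$. The upper ones dominate $\mathcal S$ by Theorem 1. Hence $u^*$ and $u_*$ are admissible, and both equal $g$ at time $T$.

*Step 1: $u$ is a subsolution.* Given $\theta$, choose $w_n\in\mathcal S$ and $\theta_n\to\theta$ with $w_n(\theta_n)\to u^*(\theta)$. By (F2), we may assume that all $w_n$ dominate a fixed lower barrier. Their upper relaxed limit is a subsolution by Theorem 2. It is at most $u^*$, with equality at $\theta$. So $u^*$ satisfies the subsolution condition at $\theta$. Thus $u^*\in\mathcal S$ and $u=u^*$.

*Step 2: for each $\theta$ with $t<T$ there are $\theta_n\to\theta$ with $t_n\ge t$ and $u(\theta_n)\to u_*(\theta)$.* Suppose not. Then $t>0$, and Lemma 5.1 applies with $\tau=t$, $\omega^0=\omega$, $k=u(t,\cdot)$ and some $y>u_*(\theta)$.

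Consider the function equal to $u\vee\psi$ up to time $t$ and to $u$ afterwards. It coincides with $u$ at time $t$, so it is u.s.c. It belongs to $\mathcal S$, because the definition involves only forward balls. Hence $u\ge\psi$ up to time $t$. The lower limit of $u$ at $\theta$ from earlier times therefore also exceeds $u_*(\theta)$, which is impossible.

*Step 3: $u_*$ is a supersolution.* Suppose $u_*-\varphi$ has a forward local minimum, equal to $0$, at $\theta$, and that
$$-\partial_t\varphi-G(\theta,\varphi,D\varphi,D^2\varphi)<0\quad\text{at }\theta.$$
Take $r>0$ small, with $t+2r<T$, and then $\delta>0$ small. The function $\psi=\varphi+\delta-\varrho_\theta$ is a bounded classical subsolution on the forward ball of radius $2r$. On the part of this ball where $d_\infty(\cdot,\theta)\ge r$, we have $\psi<u$.

Replacing $u$ by $u\vee\psi$ on the ball gives an element of $\mathcal S$. By Step 2 it exceeds $u$ at some $\theta_n$, a contradiction.

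Theorem 1 now gives $u\le u_*$. So $u$ is continuous and is a solution. ∎

## 6. Equivalence of the notions of solution

We use three standard properties of $\mathcal P$:

* It is weakly compact, because $\mathcal C$ is compact and convex; see [Zh, LN].
* It is stable under countable pasting at a deterministic time.
* $\mathcal E[\sup_{s\le h}|X_s|^4]\le Ch^2$, by the Burkholder–Davis–Gundy inequality.

**Lemma 6.1.** Let $w$ be a bounded subsolution of $-\partial_tw-H(Dw,D^2w)=0$ on $\{t\le\tau\}$. Then
$$w(\theta)\le\mathcal E[w(\theta\oplus_{\tau-t}X)].$$

*Proof.* Let $k\ge w(\tau,\cdot)$ be bounded and Lipschitz, and put $V(\theta)=\mathcal E[k(\theta\oplus_{\tau-t}X)]$. The function $V$ is bounded and Lipschitz in the path. It is continuous, by tightness of $\mathcal P$.

For $\mathbb P\in\mathcal P$ and $s\le\tau-t$,
$$V(\theta)\ge\mathbb E^{\mathbb P}[V(\theta\oplus_sX)].$$
To see this, partition the paths on $[0,s]$ into countably many Borel sets of small diameter. On each set, continue after time $s$ with a law that is nearly optimal for one of its points. The resulting error is small because $k$ is Lipschitz.

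Apply this inequality with constant characteristics $(b,a)\in\mathcal C$. Together with (F1) and Itô's formula, it shows that $V$ is a supersolution. The operator $H$ is in setting (A), since (2) implies $\gamma_1\le\gamma_2$. Theorem 1 gives $w\le V$.

Finally, take bounded Lipschitz $k_n\downarrow w(\tau,\cdot)$. The maps $\mathbb P\mapsto\mathbb E^{\mathbb P}[k_n(\theta\oplus_{\tau-t}X)]$ are continuous on the compact set $\mathcal P$ and decrease in $n$. Their maxima therefore decrease to the maximum of their limit. ∎

**Proof of Theorem 4.** *Subsolutions satisfy (4).* Fix $\theta,z,\gamma$ and $c>0$. Put $a=-G(\theta,u(\theta),z,\gamma)-2c$ and
$$\phi(\theta')=u(\theta)+a(t'-t)+z\cdot(\omega'_{t'}-\omega_t)+\tfrac12\gamma(\omega'_{t'}-\omega_t)\cdot(\omega'_{t'}-\omega_t).$$
Let $w=u-\phi$, so that $w(\theta)=0$.

Since $G$ is continuous and $u$ is bounded and u.s.c., there are $\ell>0$ and $r\in(0,\frac12]$ with $t+r<T$ such that, on
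$$N=\{t\le t'\le t+r,\ \|\omega'-\omega\|<2r\},$$
we have
$$G(\theta',u,D\phi,\gamma)\le G(\theta,u(\theta),z,\gamma)+c+\ell|w|,\qquad2\ell w^+\le c.$$
As $|w|=2w^+-w$, condition (3) shows that $w$ is a subsolution in $N$, before time $t+r$, of
$$-\partial_tw-H(Dw,D^2w)+\ell w=0.$$
By positive homogeneity of $H$, the function $\tilde w=e^{-\ell(t'-t)}w$ is a subsolution there for $G=H$.

Let $M>\sup_N|w|$ and $0<h<r$. For $t\le t'\le t+h$, put
$$Z(\theta')=8Mr^{-4}\,e^{\mu(t+h-t')/h}\big(h^2+\Upsilon(\omega'-\omega)\big).$$
We have $h^2+\Upsilon(\xi)\ge h\|\xi\|^2$. By (5), there is thus a $\mu$, independent of $h$, for which $-\partial_tZ\ge H(DZ,D^2Z)$ on $N$. By subadditivity of $H$, the function $\tilde w-Z$ is again a subsolution. It is at most $-M$ on the part of $N$ where $\|\omega'-\omega\|\ge r$.

On $\{t'\le t+h\}$, define $\hat w=(\tilde w-Z)\vee(-M)$ in $N$ and $\hat w=-M$ elsewhere. This is a bounded u.s.c. subsolution for $G=H$. Lemma 6.1 gives
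$$-Ch^2\le\hat w(\theta)\le\mathcal E[\hat w(\theta\oplus_hX)].$$
Moreover,
$$\hat w(\theta\oplus_hX)\le e^{-\ell h}w(\theta\oplus_hX)+C(1+|X_h|^2)\mathbf 1_{\{\sup_{s\le h}|X_s|\ge2r\}}.$$
The last term has $\mathcal E$-expectation $O(h^2)$. Hence $\mathcal E[w(\theta\oplus_hX)]\ge-C'h^2$. The left side of (4) is therefore at least $a$. Let $c\downarrow0$.

*Condition (4) implies the inequality for test functions tangent in mean.* The test functions of [EKTZ, ETZ1] are defined on $\{\theta'\succeq\theta\}$ and satisfy Itô's formula with continuous derivatives. Their tangency condition implies
$$\mathcal E\big[(u-\varphi)(\theta\oplus_{h\wedge\sigma}X)\big]\le(u-\varphi)(\theta)\tag{16}$$
for small $h$, where $\sigma$ is the exit time of $X$ from a sufficiently small ball. In [EKTZ], the localizing stopping time $\tau$ does dominate such a time $t+h\wedge\sigma$. Indeed, for some $s>t$ the set $\{\tau>s\}$ is open and contains the zero path.

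Take $z=D\varphi(\theta)$ and $\gamma=D^2\varphi(\theta)$. Itô's formula and the fourth-moment bound give, uniformly in $\mathbb P\in\mathcal P$,
$$\mathbb E^{\mathbb P}\Big[\varphi(\theta\oplus_{h\wedge\sigma}X)-\varphi(\theta)-z\cdot X_h-\tfrac12\gamma X_h\cdot X_h\Big]=h\,\partial_t\varphi(\theta)+o(h).$$
Also, $u$ is bounded and $\mathcal E[\mathbf 1_{\{\sigma<h\}}]=O(h^2)$. By (16), the left side of (4) is at most $\partial_t\varphi(\theta)$. So (4) yields
$$-\partial_t\varphi(\theta)-G(\theta,u(\theta),z,\gamma)\le0.$$

*Closing the cycle.* Take a bounded global test function from (F1) and restrict it to $\{\theta'\succeq\theta\}$. It is tangent pointwise, and hence tangent in mean. So the inequality for test functions tangent in mean implies that $u$ is a subsolution.

The statement for supersolutions follows because $\check G$ also satisfies (3). ∎

**Application to [EKTZ].** Let $G=\frac12\operatorname{tr}\gamma+f$, with $f$ continuous and $L_0$-Lipschitz in $z$. Then (3) holds for $\mathcal C=[-L,L]^d\times\{I\}$ whenever $L\ge L_0$. By Girsanov's theorem, $\mathcal E$ is the upper expectation of [EKTZ].

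In the notation of that paper, the restricted test functions from (F1) belong to $\underline{\mathcal A}^{\circ\circ}$, and
$$\underline{\mathcal A}^{\circ\circ}\subset\underline{\mathcal A}^{\circ}\subset\bigcap_{L\ge0}\underline{\mathcal A}^{L}\subset\underline{\mathcal A}^{L_0}.$$
By Theorem 4, all these classes define the same bounded continuous subsolutions as [EKTZ, Definition 3.3].

Under [EKTZ, Assumption 4.2], $G$ is in setting (A). Theorem 1 therefore gives [EKTZ, Theorem 4.6] for each of these definitions, without the càdlàg extension of $f$ and without the separating function $g$.
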